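\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\td}{\tilde d}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Minimum Sum-of-Radii Clustering\\ with an Optimal Number of Strong Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum sum of radii problem (MSR) asks for at most $k$ balls of least total radius that cover an $n$-point metric. In the weak--strong oracle model, all distances are reported for free, but each report is controlled by an adversary with probability $\delta=\frac12-\gamma$. True distances are known only between points that have received a strong query. Friggstad, Jamshidian and Vakilian recently obtained a polynomial-time $270$-approximation with $O(k\log n\log\log n/\gamma^3)$ strong queries for metrics of polynomial aspect ratio. They asked whether the $\log\log n$ factor can be removed.

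We give a deterministic polynomial-time $(22+\epsilon)$-approximation that makes $O(k\log n/\gamma^2)$ strong queries and succeeds with high probability on every metric, whatever its aspect ratio. Together with a new lower bound, our algorithm determines the query complexity of high-probability constant-factor approximation up to a constant, simultaneously in $n$, $k$, $\delta$ and the failure probability.

We also show that, for every fixed $k$ and $\delta$, the approximation threshold of the model is exactly $3$. A factor $3+\epsilon$ is attainable with $O(\log n)$ strong queries, while every factor below $3$ requires $\Omega(n)$ of them.
\end{abstract}

\section{Introduction}\label{sec:intro}

The distances given to a clustering algorithm are often produced by a learned model. An accurate model may be too expensive to run on every point, and a cheap one may be badly wrong on a constant fraction of the pairs. When both are available, one would like to know how rarely the accurate model has to be called. Bateni, Dharangutte, Jayaram and Wang~\cite{BDJW} made this question precise with the \emph{weak--strong oracle model}.

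\begin{definition}\label{def:model}
Let $(X,d)$ be an unknown metric on $n$ points, and let $\delta\in(0,\frac12)$. Each pair of distinct points is \emph{corrupted} independently with probability $\delta$, and is \emph{honest} otherwise.
\begin{itemize}[leftmargin=*]
\item The \emph{weak oracle} provides a fixed table $\td$ for free. On honest pairs, $\td=d$. The other entries are chosen by an adversary who sees the metric and the set of corrupted pairs.
\item A \emph{strong query} on a point reveals its true distances to the points strongly queried before it.
\end{itemize}
An algorithm is charged for its strong queries only.
\end{definition}

We consider the \emph{minimum sum of radii} problem (MSR) in this model. The algorithm must output at most $k$ balls, each given by a centre and a radius, and must assign each point to a ball that truly contains it. The objective is the total radius.

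The first polynomial-time constant-factor approximation is due to Friggstad, Jamshidian and Vakilian~\cite{FJV}. Its factor is below $270$, it makes $O(k\log n\log\log n/(\frac12-\delta)^3)$ strong queries, and it needs a known polynomial bound on the aspect ratio. They also proved that $\Omega(k\log n)$ queries are necessary for fixed $\delta$, and left the remaining $\log\log n$ gap as an open problem.

\subsection{Our Results}

We write $\eta\in(0,\frac12]$ for the permitted failure probability, and put
\[
 \gamma:=\tfrac12-\delta,\qquad
 I:=\tfrac12\ln\frac1{4\delta(1-\delta)}=\tfrac12\ln\frac1{1-4\gamma^2}.
\]
We always have $I\ge2\gamma^2$, and $I=\Theta(\gamma^2)$ when $\delta$ is bounded away from $0$. Our main theorem removes the $\log\log n$ factor, a factor $1/\gamma$, the assumption on the aspect ratio, and the use of randomness. It also lowers the approximation factor.

\begin{theorem}\label{thm:main}
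For every fixed $\epsilon\in(0,1]$, there is a deterministic polynomial-time algorithm that, given $k$, $\delta$ and $\eta$, makes
\[
 O\!\left(\frac{k}{\epsilon^2}\Bigl(1+\frac{\ln(n/\eta)}{I}\Bigr)\right)
\]
strong queries. On every metric, it returns a $(22+\epsilon)$-approximate MSR solution with probability at least $1-\eta$. For $\eta=n^{-\Theta(1)}$, the number of queries is $O(k\log n/\gamma^2)$.
\end{theorem}

The next theorem extends the lower bound of~\cite{FJV} so that it tracks the noise level and the failure probability.

\begin{theorem}\label{thm:lb}
Let $\alpha\ge1$, $2\le k\le n/2$ and $\eta\le\delta^8$. Suppose that a randomized algorithm is $\alpha$-approximate with probability at least $1-\eta$ on every instance. Then on some instance its expected number of strong queries is at least
$\frac1{200}\min\{n,\,k\ln(1/\eta)/I\}$.
\end{theorem}

The condition $\eta\le\delta^8$ implies $\ln(1/\eta)\ge16I$, and $n$ queries reveal the whole metric. The two bounds therefore match.

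\begin{corollary}\label{cor:tight}
Fix $\alpha>22$ and $\beta>0$. For all $\delta\in(0,\frac12)$, $2\le k\le n/2$ and $\eta\le\min\{n^{-\beta},\delta^8\}$, the strong-query complexity of $\alpha$-approximate MSR is
\[
 \Theta\!\left(\min\Bigl\{n,\ \frac{k\ln(1/\eta)}{I}\Bigr\}\right),
\]
where the constants depend only on $\alpha$ and $\beta$.
\end{corollary}

We then ask how small the approximation factor can be. The following two theorems locate the threshold.

\begin{theorem}\label{thm:three}
For every $\epsilon\in(0,1]$, there is a deterministic algorithm that makes $(k/(\gamma\epsilon))^{O(k)}\ln(n/\eta)$ strong queries and returns a $(3+\epsilon)$-approximate solution with probability at least $1-\eta$. It runs in time $f(k,\gamma,\epsilon)\,n^{O(1)}$ for some function $f$.
\end{theorem}

\begin{theorem}\label{thm:lbthree}
Let $\alpha<3$ and $1\le k\le n-2$. Suppose that a randomized algorithm is $\alpha$-approximate with probability at least $1-\delta^3/4$ on every instance. Then on some instance its expected number of strong queries is at least $(n-k)/2-1$.
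\end{theorem}

Both lower bounds hold regardless of running time. Their proofs use that the radii are part of the output, as they are in~\cite{FJV}. For fixed $k\ge2$, $\delta$ and $\epsilon$, Theorem~\ref{thm:three} has the optimal number of queries and a factor within $\epsilon$ of optimal. We do not obtain both guarantees at once when $k$ grows. Table~\ref{tab:compare} lists the earlier and the new bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
\multicolumn{5}{@{}l}{\textbf{Upper bounds}}\\
Factor & Strong queries & Time & Aspect ratio & Reference\\
\midrule
$40$ & $2^{O(k\log k)}\log n\log\log n$ $^\dagger$ & FPT & polynomial & \cite{FJVc}\\
$270$ & $O(k\log n\log\log n/\gamma^3)$ & polynomial & polynomial & \cite{FJV}\\
$22+\epsilon$ & $O(k\log n/\gamma^2)$ & polynomial & any & \textbf{Theorem~\ref{thm:main}}\\
$3+\epsilon$ & $2^{O(k\log k)}\log n$ $^\dagger$ & FPT & any & \textbf{Theorem~\ref{thm:three}}\\
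\midrule
\multicolumn{5}{@{}l}{\textbf{Lower bounds}}\\
\midrule
$O(1)$ & $\Omega(k\log n)$ $^\dagger$ & & & \cite{FJV}\\
any & $\Omega(\min\{n,k\log n/\gamma^2\})$ & & & \textbf{Theorem~\ref{thm:lb}}\\
below $3$ & $\Omega(n)$ & & & \textbf{Theorem~\ref{thm:lbthree}}\\
\bottomrule
\end{tabular}
\caption{MSR with failure probability $n^{-\Theta(1)}$, for fixed $\epsilon$, $2\le k\le n/2$, and $\delta$ bounded away from $0$. Entries marked $\dagger$ treat $\delta$ as a constant. The lower bound of~\cite{FJV} assumes $3\le k\le n/\log^2n$.}
\label{tab:compare}
\end{table}

\subsection{Technical overview}

As in~\cite{BDJW}, an unqueried point is tested by a majority vote over its weak distances to a set of queried \emph{witnesses}. Witness sets have at least $h$ points, where $h$ is of order $\log n/\gamma^2$.

\begin{itemize}[leftmargin=*]
\item \emph{Queried points as a dual solution:}
The algorithm of~\cite{FJV} samples from a packing LP and binary searches for its Lagrangian multiplier. We instead give every queried point the same weight $\mu$. A ball may absorb further points once the weight inside it pays for its radius. An optimal cluster of radius $r$ then draws about $h+2r/\mu$ queries at most. To find $\mu$, we repeatedly query the point that would need the largest weight to be absorbed. This takes $O(kh)$ queries and involves no search.

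\item \emph{Repair by closure:}
The adversary influences which points become witnesses, so some votes can be wrong. It has no influence on the set of \emph{all} points of a true ball up to a given position in a fixed order, apart from choosing among at most $n^3$ such sets. We recover one such set exactly in each group of nearby balls, by repeatedly querying an earlier point that the current witnesses accept. As long as a member is missing, some missing member is accepted. Exact recovery saves the extra factor $1/\gamma$ that~\cite{FJV} spends on tolerating errors in its lists.

\item \emph{The factor three:}
Witnesses inside an optimal cluster of radius $r$ are within $2r$ of the whole cluster. Certifying a ball through them costs $3r$, provided we find a centre within $r$ of the witnesses. We find one when a single cluster dominates the witness set. Otherwise two clusters share the cost. A cluster that could be confused with one already served is added to the existing ball at cost $2r$.

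\item \emph{Lower bounds:}
Both proofs move one point of a fixed instance. The law of the weak table changes so little that a reliable algorithm must query that point, even on the original instance.
\end{itemize}

\subsection{Related work}

The closest work is~\cite{FJV}, and we use several of its ideas. These are the notion of a point that is corrupt for a witness set, union bounds over query sequences and over sets defined by the true metric, and the final compression to $k$ balls. Our proof of Theorem~\ref{thm:lb} starts from their hidden-outlier instance, with a different adversary and analysis.

In an earlier paper~\cite{FJVc}, the same authors treat $k$-center by one pass per radius guess, querying a point only when no witness set accepts it. Our scan has this form. That paper also contains an FPT $40$-approximation for MSR and a star example that rules out an approximation scheme with $o(n)$ queries. Theorem~\ref{thm:lbthree} builds on that example. Other work in the model concerns $k$-center, $k$-median and $k$-means~\cite{BDJW,PBJ}, and minimum spanning trees~\cite{BDJW,AGJLV}.

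When the metric is known, the best polynomial-time factor for MSR is $3+\epsilon$~\cite{BERW}, following~\cite{CP,FJ}, and there is an FPT approximation scheme~\cite{GGY}. Charging to disjoint balls, chosen in order of radius, is the method of Charikar and Panigrahy~\cite{CP}. Giving each uncovered point a fixed dual weight on arrival appears in the online algorithm of Fotakis and Koutris~\cite{FK}. Our rule for finding $\mu$ is a variant of the farthest-first traversal of Gonzalez~\cite{Gon}. Guessing the radii and opening a ball of twice the guessed radius is a standard FPT technique; see, for example,~\cite{CXXZ}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}. The two lower bounds are in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prelim}

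\subsection{Minimum Sum of Radii}

We identify $X$ with $[n]=\{1,\dots,n\}$. This order is arbitrary, but it is fixed before the corrupted pairs are drawn. Distinct points have positive distance. We assume $k<n$, since otherwise the problem is trivial; hence the optimum $\OPT$ is positive. For $s\in X$ and $R\ge0$, let $B(s,R):=\{x\in X:d(s,x)\le R\}$.

For the analysis, fix an optimal partition $X^*_1,\dots,X^*_k$, where empty parts are allowed, with $X_i^*\subseteq B(o_i,r_i^*)$ and $\sum_ir^*_i=\OPT$. A solution is \emph{$\alpha$-approximate} if it is feasible and its total radius is at most $\alpha\OPT$. We use one offline result.

\begin{theorem}[Buchem, Ettmayr, Rosado and Wiese~\cite{BERW}]\label{thm:offline}
For every fixed $\epsilon>0$, MSR in an explicitly given metric has a deterministic polynomial-time $(3+\epsilon)$-approximation.
\end{theorem}

\subsection{Weak-distance tests}

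From now on, a \emph{query} is a strong query. We set $\td(x,x):=0$ and regard this entry as honest.

\begin{definition}
Let $W\subseteq X$ be nonempty. A point $x$ \emph{passes} $(W,L)$ if more than half of the points $w\in W$ satisfy $\td(x,w)\le L$. A point $x\notin W$ is \emph{corrupt for $W$} if at least half of the pairs $xw$ with $w\in W$ are corrupted.
\end{definition}

\begin{lemma}\label{lem:test}
Let $W\subseteq B(s,R)$, and suppose that $x\notin W$ is not corrupt for $W$. If $d(s,x)\le L-R$, then $x$ passes $(W,L)$. If $x$ passes $(W,L)$, then $d(s,x)\le L+R$.
\end{lemma}
\begin{proof}
In the first case every honest pair $xw$ reports at most $L$, and honest pairs form a strict majority. In the second case the two strict majorities intersect, so some $w\in W$ has $d(x,w)=\td(x,w)\le L$.
\end{proof}

\section{The algorithm}\label{sec:alg}

Set
\[
 \xi:=\frac1{\lceil100/\epsilon\rceil},\qquad
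 h:=\max\Bigl\{2,\Bigl\lceil\frac{\ln(8n^2/\eta)}{\xi I}\Bigr\rceil\Bigr\},\qquad
 q:=\frac{kh}{\xi}.
\]
The query budget is $25q$. If $n\le25q$, we query every point and apply Theorem~\ref{thm:offline}. Otherwise we run the following four steps once.

\begin{enumerate}[leftmargin=*]
\item \emph{Pricing (Section~\ref{sec:pricing}):} Spend $q$ queries to compute a weight $\mu$.
\item \emph{Scanning (Section~\ref{sec:scan}):} Go through $X$ in order, and query each point that no sufficiently populated ball accepts.
\item \emph{Repair (Section~\ref{sec:repair}):} Group the skipped points into components, obtain a reliable witness set for each component, and retest.
\item \emph{Compression (Section~\ref{sec:compress}):} Solve the instance on the queried points, and enlarge its balls to cover the components.
\end{enumerate}

The algorithm gives up if it is about to exceed its budget.

\subsection{Uniform control of corrupted tests}

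A \emph{prefix ball} is a set $B(s,R)\cap[t]$ with $s,t\in[n]$ and $R\ge0$. There are at most $n^3$ prefix balls, and every ball is one of them.

\begin{definition}
In a sequence $x_1,\dots,x_m$ of distinct points, $x_j$ is \emph{exceptional} if it is corrupt for a set $\{x_1,\dots,x_i\}\cap P$ of size at least $h$, where $i<j$ and $P$ is a prefix ball.
\end{definition}

\begin{lemma}\label{lem:good}
With probability at least $1-\eta$, all of the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{g1} For every $m$, every sequence of $m$ distinct points has at most $\xi m$ exceptional points.
\item\label{g2} No point is corrupt for a prefix ball of size at least $h$.
\item\label{g3} If $P$ is a prefix ball and $W\subsetneq P$ has size at least $h$, then some point of $P\setminus W$ is not corrupt for $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conc}, a fixed point is corrupt for a fixed set of size at least $h$ with probability at most $e^{-Ih}$. Let $p:=n^4e^{-Ih}$. Since $\xi\le\frac14$, the choice of $h$ gives $p^\xi\le\eta/(8n)$, and hence also $p\le\eta/(8n)$.

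Fix a sequence of length $m$. Each $x_j$ is exceptional with probability at most $p$. This event depends only on the pairs $x_ix_j$ with $i<j$, so the events for different $j$ are independent. More than $\xi m$ of them occur with probability at most $2^mp^{\xi m}$. Summing over all sequences, \ref{g1} fails with probability at most
\[
 \sum_{m\ge1}(2np^\xi)^m\le\sum_{m\ge1}(\eta/4)^m\le\eta/3.
\]
Property~\ref{g2} fails with probability at most $p$.

For~\ref{g3}, fix $P$ and the set $P\setminus W$, of size $m\ge1$. These determine $W$. The $m$ points have disjoint sets of pairs to $W$, so all of them are corrupt for $W$ with probability at most $e^{-Ihm}$. Thus~\ref{g3} fails with probability at most $n^3\sum_{m\ge1}(ne^{-Ih})^m\le2p$. The total is at most $\eta/3+3p\le\eta$.
\end{proof}

This event depends only on the metric and on which pairs are corrupted. We assume it for the rest of the section. The remaining arguments are deterministic and hold for every choice of the corrupted values.

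\subsection{Pricing}\label{sec:pricing}

Let $S$ be a set of queried points. A \emph{candidate of $S$} is a triple $(s,R,W)$ with $s\in S$, $W=S\cap B(s,R)$ and $|W|\ge h$. It \emph{accepts} a point $x\notin S$ if $x$ passes $(W,2R)$. If $x$ is not corrupt for $W$, then Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:accept}
 d(s,x)\le R\quad\Longrightarrow\quad x\text{ is accepted}\quad\Longrightarrow\quad d(s,x)\le3R.
\end{equation}
Define
\[
 \price_S(x):=\min\bigl\{R/|W|:(s,R,W)\text{ is a candidate of $S$ that accepts }x\bigr\},
\]
with $\min\varnothing=\infty$. For fixed $s$, the set $W$ and the outcome of the test are right-continuous step functions of $R$. They change only at the values $d(s,w)$ and $\td(x,w)/2$ with $w\in S$. So the minimum is attained and can be computed in polynomial time. Prices are positive, because $h\ge2$.

\begin{algorithm}[H]
\caption{\textsc{Price}: computing the weight $\mu$.}
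$S\gets\varnothing$\;
\For{$j=1,\dots,q$}{
 Choose $x\notin S$ maximizing $\price_S(x)$, and let $\mu_j$ be this price\;
 Query $x$ and add it to $S$\;
}
\KwRet{$\mu:=\min_j\mu_j$}\;
\end{algorithm}

The next lemma says that $\mu$ is small enough for the cost analysis and large enough for the query analysis.

\begin{lemma}\label{lem:pricing}
The weight $\mu$ has the following properties.
\begin{enumerate}
\item $0<\mu q\le2\OPT/(1-2\xi)$.
\item All but at most $2q$ points of $X$ are covered by at most $q/h$ balls of total radius at most $5\mu q$.
\end{enumerate}
\end{lemma}

We first bound the length of any sequence of expensive points.

\begin{lemma}\label{lem:count}
Let $0<\mu\le\infty$. Let $x_1,\dots,x_m$ be distinct points such that each $x_j$ has price at least $\mu$ with respect to $\{x_1,\dots,x_{j-1}\}$. Suppose that $X=Y_0\cup Y_1\cup\dots\cup Y_l$, where $Y_i$ has diameter at most $D_i$ for $i\ge1$. Then
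\[
 (1-\xi)m\le|Y_0|+lh+\frac1\mu\sum_{i=1}^lD_i.
\]
\end{lemma}
\begin{proof}
By~\ref{g1}, at least $(1-\xi)m$ points of the sequence are not exceptional. It suffices to show that at most $h+D_i/\mu$ of them lie in $Y_i$, for each $i\ge1$.

Let $x_j$ be the last such point, and let $a$ be the number of its predecessors in $Y_i$. If $a<h$, we are done. Otherwise let $s$ be one of these predecessors. The set $W:=\{x_1,\dots,x_{j-1}\}\cap B(s,D_i)$ has at least $a\ge h$ points, and $x_j$ is not corrupt for it. By~\eqref{eq:accept}, the candidate $(s,D_i,W)$ accepts $x_j$. Hence $\mu\le D_i/a$, and $a+1\le h+D_i/\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pricing}]
Apply Lemma~\ref{lem:count} to the $q$ queried points and the optimal clusters. Since $kh=\xi q$, we get $(1-\xi)q\le\xi q+2\OPT/\mu$. This proves the first assertion, and shows that $\mu$ is finite.

For the second, let $S'$ be the queried set just before a step $j$ with $\mu_j=\mu$. Every $x\notin S'$ is accepted by a candidate $(s_x,R_x,W_x)$ of $S'$ with $R_x\le\mu|W_x|$. Let $E$ be the set of points $x\notin S'$ that are corrupt for $W_x$. In a sequence that lists $S'$ and then $E$, every point of $E$ is exceptional. So $|E|\le\xi(q+|E|)$ by~\ref{g1}, and therefore $|S'\cup E|\le2q$.

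Go through these candidates in nonincreasing order of radius. Select a candidate whenever its witness set is disjoint from those selected before. The selected witness sets are disjoint subsets of $S'$. Hence there are at most $q/h$ of them, and their radii sum to at most $\mu q$. For $x\notin S'\cup E$, the set $W_x$ meets the witness set of a selected candidate $(s,R,W)$ with $R\ge R_x$. Thus
\[
 d(s,x)\le d(s,s_x)+d(s_x,x)\le(R+R_x)+3R_x\le5R.\qedhere
\]
\end{proof}

\subsection{Scanning}\label{sec:scan}

We keep only the number $\mu$ from the first step, and start again with an empty set.

\begin{algorithm}[H]
\caption{\textsc{Scan}: one pass with weight $\mu$.}
$S\gets\varnothing$\;
\For{$x=1,\dots,n$}{
 \eIf{$\price_S(x)\le\mu$}{
  \emph{Skip} $x$, and record a candidate $(s_x,R_x,W_x)$ attaining its price\;
 }{
  Query $x$ and add it to $S$\;
 }
}
\end{algorithm}

From here on, $S$ is the final set of the scan. Every skipped point $x$ satisfies
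\begin{equation}\label{eq:record}
 W_x=S\cap[x-1]\cap B(s_x,R_x),\qquad |W_x|\ge h,\qquad R_x\le\mu|W_x|.
\end{equation}

\begin{lemma}\label{lem:scan}
We have $(1-\xi)|S|\le13q$ and $\mu|S|\le2\OPT/(1-2\xi)$.
\end{lemma}
\begin{proof}
The points of $S$, in increasing order, satisfy the hypothesis of Lemma~\ref{lem:count}. The cover in Lemma~\ref{lem:pricing} gives $(1-\xi)|S|\le2q+q+10q$. The optimal clusters give
\[
 (1-\xi)\mu|S|\le\xi\mu q+2\OPT\le\Bigl(\frac{\xi}{1-2\xi}+1\Bigr)2\OPT=\frac{1-\xi}{1-2\xi}\,2\OPT.\qedhere
\]
\end{proof}

\subsection{Repair}\label{sec:repair}

A skipped point $x$ may be corrupt for $W_x$, in which case it can be arbitrarily far from $s_x$. Repair removes this uncertainty.

\begin{lemma}\label{lem:repair}
Repair returns a set $T\supseteq S$ that contains all the points it queries, together with lists $X_J$ and balls $B(c_J,R^*_J)$, such that
\begin{enumerate}
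\item $|T|\le|S|/(1-\xi)$;
\item the lists partition $X\setminus T$, and for each $J$ we have $c_J\in T$ and $X_J\subseteq B(c_J,R^*_J)$;
\item $\sum_JR^*_J\le8\mu|S|$.
\end{enumerate}
\end{lemma}

\subsubsection{The repair procedure}

Form a graph on the skipped points, with $x$ adjacent to $y$ when
\[
 d(s_x,s_y)\le3(R_x+R_y).
\]
For a connected component $J$, let $t=t_J:=\min J$ be its first point, and define
\begin{gather*}
 c_J:=s_t,\qquad \rho_J:=R_t,\qquad P_J:=B(c_J,\rho_J)\cap[t_J-1],\\
 L_J:=\max_{x\in J}\bigl(d(c_J,s_x)+3R_x\bigr),\qquad R^*_J:=L_J+2\rho_J.
\end{gather*}
The graph and these numbers depend only on distances within $S$ and on the recorded radii. The prefix ball $P_J$ is not yet known, but membership in it can be decided for every queried point. By~\eqref{eq:record}, $S\cap P_J=W_t$ has at least $h$ points.

\begin{algorithm}[H]
\caption{\textsc{Repair}: closure and retesting.}
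$T\gets S$\;
\For(\tcp*[f]{closure}){each component $J$}{
 \While{some $y\in[t_J-1]\setminus T$ passes $(T\cap P_J,\,2\rho_J)$}{
  Query $y$ and add it to $T$\;
 }
}
\For(\tcp*[f]{retesting}){each component $J$ and each $x\in J\setminus T$}{
 \lIf{$x$ does not pass $(T\cap P_J,\,L_J+\rho_J)$}{query $x$ and add it to $T$}
}
\KwRet{$T$, the lists $X_J:=J\setminus T$, and the balls $B(c_J,R^*_J)$}\;
\end{algorithm}

We view $T$ as a sequence: first $S$ in increasing order, then the points queried by repair, in the order of their queries. The word \emph{exceptional} refers to this sequence. Each $W_x$, and each value that $T\cap P_J$ takes during the run, is the intersection of a prefix ball with an initial segment of the sequence.

\subsubsection{Closure recovers a prefix ball}

\begin{lemma}\label{lem:closure}
Every point queried during closure is exceptional. When the loop for $J$ ends, $P_J\subseteq T$.
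\end{lemma}
\begin{proof}
Suppose that the loop for $J$ queries $y$, and let $W:=T\cap P_J$ just before this query. The point $y$ was skipped by the scan, and $y<t_J$, so $y\notin J$. If $y$ were corrupt for neither $W_y$ nor $W$, then Lemma~\ref{lem:test} would give
\[
 d(s_y,c_J)\le d(s_y,y)+d(y,c_J)\le3R_y+3\rho_J.
\]
This would make $y$ adjacent to $t_J$, a contradiction. So $y$ is exceptional.

Now suppose that $W=T\cap P_J$ is a proper subset of $P_J$. By~\ref{g3}, some $y\in P_J\setminus W$ is not corrupt for $W$. This point lies in $[t_J-1]\setminus T$, and it passes $(W,2\rho_J)$ by Lemma~\ref{lem:test}. So the loop has not ended.
\end{proof}

\subsubsection{The radius of a component}

\begin{lemma}\label{lem:radius}
For every component $J$, we have $R^*_J\le8\mu\bigl|\bigcup_{x\in J}W_x\bigr|$.
\end{lemma}
\begin{proof}
Let $x_0$ attain the maximum defining $L_J$, and let $x_0,\dots,x_m=t_J$ be a path with the fewest edges. Abbreviate the candidate of $x_i$ by $(s_i,R_i,W_i)$. Put
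\[
 a_i:=\mu|W_i|\ge R_i,\qquad b_i:=\mu|W_{i-1}\cap W_i|,\qquad A:=\mu\Bigl|\bigcup_iW_i\Bigr|.
\]
Skipped points with intersecting witness sets are adjacent. Since the path is shortest, only consecutive sets $W_i$ can intersect. Therefore
\[
 A=\sum_{i=0}^ma_i-\sum_{i=1}^mb_i\qquad\text{and}\qquad\sum_{i=0}^ma_i\le2A.
\]
We claim that $d(s_{i-1},s_i)\le3(a_{i-1}+a_i)-4b_i$. If $b_i=0$, this follows from adjacency. If $b_i>0$, a common witness gives $d(s_{i-1},s_i)\le a_{i-1}+a_i$, and the claim follows from $2b_i\le a_{i-1}+a_i$. Summing along the path,
\[
 R^*_J\le3a_0+\sum_{i=1}^md(s_{i-1},s_i)+2a_m
 \le6\sum_ia_i-4\sum_ib_i
 =2\sum_ia_i+4A\le8A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
By Lemma~\ref{lem:closure}, retesting uses the whole prefix ball $P_J$. By~\ref{g2}, no point is corrupt for it. So a point that passes its retest satisfies $d(c_J,x)\le L_J+2\rho_J$, by Lemma~\ref{lem:test}. This proves the second assertion.

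If $x\in J$ fails its retest, the same lemma gives $d(c_J,x)>L_J\ge d(c_J,s_x)+3R_x$. Hence $d(s_x,x)>3R_x$, and $x$ is corrupt for $W_x$ by~\eqref{eq:accept}. Together with Lemma~\ref{lem:closure}, this shows that every point of $T\setminus S$ is exceptional. By~\ref{g1}, $|T|-|S|\le\xi|T|$, which is the first assertion.

Witness sets belonging to different components are disjoint subsets of $S$. Summing Lemma~\ref{lem:radius} over the components proves the third assertion.
\end{proof}

\subsection{Compression}\label{sec:compress}

This step is taken from~\cite{FJV}. Apply Theorem~\ref{thm:offline}, with parameter $\epsilon/4$, to the known metric on $T$, and assign each point of $T$ to a ball that contains it. For each component $J$, assign $X_J$ to the ball that received $c_J$, and increase the radius of that ball by $R^*_J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output has at most $k$ balls, and the assignment is valid by Lemma~\ref{lem:repair} and the triangle inequality. The optimum on $T$ is at most $2\OPT$, because a ball of radius $2r_i^*$ around any point of $X_i^*\cap T$ covers that set. By Lemmas~\ref{lem:scan} and~\ref{lem:repair}, the total radius is at most
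\[
 2\Bigl(3+\frac\epsilon4\Bigr)\OPT+\frac{16}{1-2\xi}\OPT\le(22+\epsilon)\OPT,
\]
where we used $\xi\le\epsilon/100$. The number of queries is at most
\[
 q+|T|\le q+\frac{13q}{(1-\xi)^2}\le25q.
\]
So the algorithm does not give up on the event of Lemma~\ref{lem:good}. The budget $25q=25kh/\xi$ is the bound in the theorem. Every loop has at most $n$ iterations, each taking polynomial time, and no step uses randomness or a bound on the aspect ratio.
\end{proof}

\section{Reaching the factor three}\label{sec:three}

We now prove Theorem~\ref{thm:three}. The algorithm explores a tree of guesses, making queries in each branch, and returns the cheapest solution it finds. We show that every completed branch gives a feasible solution, and that one branch gives a cheap one. The parameters are
\begin{gather*}
 M:=\Bigl\lceil\frac{4k}\gamma\Bigr\rceil,\qquad
 \ell:=\Bigl\lceil\frac4\gamma(2k+2)\ln M\Bigr\rceil,\qquad
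 b:=(k+1)(2k+5)+2k\ell,\\
 g:=\Bigl\lceil\frac2{\gamma^2}\ln\frac{2n(bn)^{4b}}\eta\Bigr\rceil,\qquad
 H:=gM^{2k+2},\qquad
 a_p:=gM^{k+1-p}\quad(0\le p\le k+1).
\end{gather*}

\subsection{Sets with short descriptions}

For $V\subseteq X$, $L\ge0$ and a positive integer $a$, let
\[
 N(V,L,a):=\{x\in X:|V\cap B(x,L)|\ge a\}.
\]
Call a set \emph{simple} if it can be built, starting from $X$, in at most $b$ steps. A step produces one of the following: a ball; the intersection or difference of two earlier sets; the first $m$ points of an earlier set, for some $m$; or $N(V,L,a)$ for an earlier set $V$.

\begin{lemma}\label{lem:simple}
With probability at least $1-\eta/2$, the following hold for every simple set $U$ with $|U|\ge g$, every $x\in X$ and every $L\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|U\cap B(x,L)|\ge(1-\gamma/4)|U|$, then $x$ passes $(U,L)$.
\item If $x$ passes $(U,L)$, then $|U\cap B(x,L)|>\gamma|U|/2$.
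\end{enumerate}
\end{lemma}
\begin{proof}
A real parameter matters only through its position among the at most $n^2$ true distances. So each step has at most $(bn)^4$ outcomes, and there are at most $(bn)^{4b}$ simple sets. This family depends only on the metric. For fixed $U$ and $x$, Lemma~\ref{lem:conc} shows that more than $(\frac12-\frac\gamma2)|U|$ pairs between $x$ and $U$ are corrupted with probability at most $e^{-\gamma^2g/2}$. By the choice of $g$, with probability at least $1-\eta/2$ this happens for no $U$ and $x$. Subtracting the corrupted pairs gives both assertions.
\end{proof}

\subsection{The branching procedure}

First run the algorithm of Theorem~\ref{thm:main} with approximation factor $23$ and failure probability $\eta/2$. Let $F$ be the cost of its output. For the analysis, assume that $\OPT\le F\le23\OPT$ and that the event of Lemma~\ref{lem:simple} holds. Put $u:=\epsilon F/(69k)$, and guess positive multiples $r_1\le\dots\le r_k\le F+u$ of $u$.

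An \emph{anchor} is a tuple $(c,\rho,V,L)$, where $c$ and all points of $V$ have been queried and $V\subseteq B(c,\rho)$. Its \emph{ball} is $B(c,\rho+L)$. A branch starts with no anchors and runs phases $p=0,1,\dots,k$. In phase $p$, the \emph{zone} of an anchor is $N(V,L,a_{p+1})$. The zone is contained in the ball, and membership in it can be decided for queried points.

Phase $p$ sets $Y=Q=\varnothing$ and goes through $x=1,\dots,n$. An anchor \emph{accepts} $x$ if there is a subset $Y'\subseteq Y$, possibly empty, for which the \emph{test set}
\[
 U=V\cap\bigcap_{y\in Y'}B(y,L)
\]
has at least $a_p$ points and $x$ passes $(U,L)$. If no anchor accepts $x$, we query it. We then add it to $Y$ if it lies in some zone, and to $Q$ otherwise. The phase ends as soon as one of the following occurs.

\begin{enumerate}[leftmargin=*]
\item \emph{Extend, if $|Y|>k\ell$.} Guess an anchor and an index $i$, and increase the value $L$ of that anchor by $2r_i$.

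\item \emph{Open, if $|Q|=H$.} Let $n_i:=\max_{s\in Q}|Q\cap B(s,2r_i)|$. Take the least $l\in[k]$ with $n_l\ge HM^{l-k-1}$, and let $U:=Q\cap B(s,2r_l)$ attain $n_l$. Guess an index $j$ and one of two options:
\begin{enumerate}[label=(\roman*)]
\item create the anchor $(s,\,2r_l,\,U,\,2r_j)$; or
\item query the first $c\in X$ that passes $(U,r_j)$, and create the anchor $(c,\,r_j,\,U\cap B(c,r_j),\,2r_j)$.
\end{enumerate}

\item \emph{Finish, if the pass is completed and neither case above occurs.} Output the balls of the anchors. Assign each accepted point to an anchor that accepted it, and each point of $Y$ to an anchor whose zone contains it. While $Q$ has an unassigned point, take the first such point $x$, guess an index $i$, output $B(x,2r_i)$, and assign to it the unassigned points of $Q$ that it contains. The branch then ends.
\end{enumerate}

A branch is discarded if $l$ or $c$ does not exist, if phase $k$ does not finish, or if it is about to output more than $k$ balls.

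\subsection{Feasibility and cost}

\begin{lemma}\label{lem:valid}
In every branch, all test sets and all sets $U$ formed by Open are simple. Every branch that is not discarded outputs a feasible solution.
\end{lemma}
\begin{proof}
We show by induction that the sets $V$ present at the start of phase $p$ can be built together in $p(2k+5)$ steps. Given this, a test set of the phase needs at most $2k\ell$ further steps, so it is simple. By Lemma~\ref{lem:simple}(b), a point accepted by an anchor is within $L$ of more than $\gamma a_p/2\ge a_{p+1}$ points of $V$. So it lies in the zone of that anchor.

It follows that every point outside the zones is queried, and put into $Q$, when the pass reaches it. If the phase ends with Open, then $Q$ consists of exactly the first $H$ points outside the zones. There are at most $k$ zones, so $Q$ can be built in $2k+1$ further steps. The set $U$ and the new set $V$ need at most four more. Extend changes no set $V$. This completes the induction.

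Finish assigns a point to an anchor only when the point lies in its zone, and hence in its ball. The points of $Q$ are assigned using exact distances.
\end{proof}

Sort the optimal clusters by radius. Call the guessed radii \emph{correct} if each $r_i$ is the least positive multiple of $u$ that is at least $r_i^*$. In that case
\begin{equation}\label{eq:radii}
 \sum_ir_i\le\OPT+ku\le(1+\epsilon/3)\OPT.
\end{equation}

\begin{lemma}\label{lem:cheap}
With the correct radii, some branch outputs a solution of total radius at most $3\sum_ir_i$.
\end{lemma}
\begin{proof}
We choose the guesses one phase at a time. Some optimal clusters are declared \emph{served}, each by one anchor. At the start of phase $p$ we maintain the following.
\begin{enumerate}[label=(I\arabic*)]
\item\label{i1} At least $p$ clusters are served, and each anchor serves at least one.
\item\label{i2} If $(c,\rho,V,L)$ serves $X_i^*$, then at least $a_p$ points of $V$ are each within $L$ of all of $X_i^*$.
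\item\label{i3} For each anchor, $\rho+L$ is at most $3$ times the sum of $r_i$ over the clusters it serves.
\end{enumerate}

By~\ref{i2}, a served cluster lies in a zone, so it contributes no point to $Q$. We claim that it contributes at most $\ell$ points to $Y$. Let $y_1,\dots,y_m$ be these points in order. For the serving anchor, put $U_0:=V$ and $U_j:=U_{j-1}\cap B(y_j,L)$. By~\ref{i2}, every $U_j$ has at least $a_p\ge g$ points. So $U_{j-1}$ was an eligible test set for $y_j$, and $y_j$ did not pass $(U_{j-1},L)$. Lemma~\ref{lem:simple}(a) gives $|U_j|<(1-\gamma/4)|U_{j-1}|$. Since $|V|\le H$, we get $g\le He^{-\gamma m/4}$, and hence $m\le\ell$.

\emph{Extend:}
By the claim, some $y\in Y$ lies in an unserved cluster $X_i^*$. Guess this index and an anchor whose zone contains $y$. At least $a_{p+1}$ points of $V$ are within $L$ of $y$, and therefore within $L+2r_i$ of all of $X_i^*$. The anchor now also serves $X_i^*$, and its radius has grown by $2r_i$.

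\emph{Open:}
We have $|Q\cap X_i^*|\le n_i\le n_k$ for every $i$. Thus $n_k\ge H/k\ge H/M$, and $l$ exists. Call a cluster \emph{large} if it contains at least $|U|/M$ points of $U$. Note that $|U|/M\ge HM^{-k-1}=a_0$. Large clusters meet $Q$, so they are unserved. They also have index at least $l$, because for $i<l$,
\[
 |U\cap X_i^*|\le n_i<HM^{i-k-1}\le|U|/M.
\]
The clusters that are not large hold at most $k|U|/M\le\gamma|U|/4$ points of $U$ in total. In particular, a large cluster exists.

Suppose that there are two large clusters, with indices $i<j$. Guess $j$ and option~(i). The new anchor serves both clusters: the sets $U\cap X_i^*$ and $U\cap X_j^*$ verify~\ref{i2}, and its radius is $2r_l+2r_j\le2r_i+2r_j$.

Suppose instead that $X_j^*$ is the only large cluster. Guess $j$ and option~(ii). At least $(1-\gamma/4)|U|$ points of $U$ lie in $X_j^*$, so $o_j$ passes $(U,r_j)$ by Lemma~\ref{lem:simple}(a). Hence $c$ exists, although it may differ from $o_j$. By Lemma~\ref{lem:simple}(b), the set $V=U\cap B(c,r_j)$ has more than $\gamma|U|/2$ points. More than $\gamma|U|/4\ge|U|/M\ge a_0$ of them lie in $X_j^*$. So the new anchor serves $X_j^*$, and its radius is $3r_j$.

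\emph{Finish:}
Extend and Open each serve a new cluster, so the branch reaches Finish by phase $k$. There, guess for each chosen $x\in Q$ the index $i$ of its cluster. This cluster is unserved, and $B(x,2r_i)$ contains all of it, so no index is used twice. By~\ref{i1} and~\ref{i3}, the output has at most $k$ balls and total radius at most $3\sum_ir_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The two assumed events hold together with probability at least $1-\eta$. By Lemmas~\ref{lem:valid} and~\ref{lem:cheap} and by~\eqref{eq:radii}, the cheapest output is then $(3+\epsilon)$-approximate.

There are at most $(70k/\epsilon)^k$ choices of radii, $O(k^2)$ choices in each phase, and $k^k$ choices in Finish. A branch makes at most $(k+1)(H+k\ell+2)$ queries, and $H\le(k/\gamma)^{O(k)}\ln(n/\eta)$. The product gives the query bound, and it dominates the cost of computing $F$. An acceptance test examines at most $2^{k\ell}$ subsets, which gives the running time.
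\end{proof}

\section{Lower bounds}\label{sec:lb}

Both proofs compare a base instance with instances in which only the distances from one point $z$ are changed. Fix the weak table and the coins of the algorithm. The runs on these instances are then identical until $z$ is queried. So an event of the form ``$z$ is never queried and the output has a given shape'' is the same set of tables and coins in all of them. Neither proof uses the assignment in the output.

\subsection{The number of queries}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let
\[
 m:=\Bigl\lfloor\min\Bigl\{\frac{n-k}{k-1},\ \frac{\ln(1/\eta)}{16I}\Bigr\}\Bigr\rfloor,\qquad D:=2\alpha k.
\]
The hypotheses give $m\ge1$ and $\eta\le1/256$.

\emph{The hard metrics:}
Split $X$ into $k-1$ \emph{small groups} of $m+1$ points each and one further group, which is nonempty by the choice of $m$. In the base metric, distinct points are at distance $1$ within a group and at distance $D$ otherwise. Here $\OPT\le k$. So a successful output has all radii below $D$, and has exactly one centre in each group.

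For a point $z$ of a small group, the metric $d_z$ moves $z$ to distance $D$ from every other point. In all these instances, the adversary exchanges the values $1$ and $D$ on every corrupted pair. Write $\Pr_0$ and $\Pr_z$ for the laws of the weak table and the coins under the base metric and under $d_z$.

\emph{Change of measure:}
Let $A_z$ be the event that $z$ is not queried, $z$ is not a centre, and all radii are below $D$. Under $d_z$ this event leaves $z$ uncovered, so $\Pr_z[A_z]\le\eta$. The two laws are product measures. They differ only on the $m$ pairs between $z$ and its group, where the probabilities $\delta$ and $1-\delta$ are exchanged. The likelihood ratio $\Lambda$ of $\Pr_0$ to $\Pr_z$ therefore satisfies
\[
 \E_z[\Lambda^2]=\Bigl(\frac{(1-\delta)^2}\delta+\frac{\delta^2}{1-\delta}\Bigr)^m=(4e^{2I}-3)^m\le e^{8Im}\le\eta^{-1/2},
\]
where we used $4v-3\le v^4$. By the Cauchy--Schwarz inequality,
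\[
 \Pr\nolimits_0[A_z]=\E_z[\Lambda\mathbf 1_{A_z}]\le\sqrt{\eta^{-1/2}\cdot\eta}=\eta^{1/4}\le\tfrac14.
\]

\emph{Counting queries:}
In a successful run on the base instance, $(k-1)m$ points of the small groups are not centres. Each such point $z$ is queried unless $A_z$ occurs. Hence the expected number of queries is at least
\[
 (1-\eta)(k-1)m-\frac{(k-1)(m+1)}4\ge\frac{(k-1)m}3
 \ge\frac16\min\Bigl\{n-k,\ \frac{(k-1)\ln(1/\eta)}{16I}\Bigr\}.
\]
The theorem follows from $n-k\ge n/2$ and $k-1\ge k/2$.
\end{proof}

\subsection{The approximation factor}

\begin{proof}[Proof of Theorem~\ref{thm:lbthree}]
Let $N:=n-k$ and $\pi:=\delta/(1-\delta)$, so that $\delta<\pi<1$.

\emph{The hard metrics:}
The base metric contains a star with hub $o$ and $N$ leaves. Each leaf is at distance $1$ from $o$ and at distance $2$ from the other leaves. Each of the remaining $k-1$ points is at distance $4$ from all other points. The adversary reports $3$ on corrupted pairs within the star, and the true distance elsewhere. Since $\OPT\le1$, a successful output has all radii below $3$. The $k-1$ remote points must then be centres, and exactly one ball is centred in the star.

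For a leaf $z$, define a random metric $d_z$ as follows. Set $d_z(o,z):=3$. Independently for each other leaf $y$, set $d_z(z,y):=3$ with probability $\pi$, and $d_z(z,y):=2$ otherwise. All other distances are unchanged. This is a metric, because every distance of $3$ involves $z$, and no distance of $1$ does. The adversary reports $1$ if $oz$ is corrupted, and $2$ if a pair $zy$ of leaves is corrupted. On the other pairs it acts as before. Define $\Pr_0$ and $\Pr_z$ as in the previous proof, where $\Pr_z$ now also averages over $d_z$.

\emph{What the weak distances reveal:}
Under $\Pr_z$, a pair $zy$ of leaves reports $3$ with probability $\pi(1-\delta)=\delta$, and reports $2$ otherwise. This is also its law under $\Pr_0$. The laws differ only on $oz$, where the probabilities $\delta$ and $1-\delta$ are exchanged. Hence $\Pr_z[A]\ge\pi\Pr_0[A]$ for every event $A$ determined by the table and the coins.

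Now condition on the table and the coins under $\Pr_z$. If $\td(z,y)=3$, then $d_z(z,y)=3$. If $\td(z,y)=2$, then $d_z(z,y)=3$ with probability $\pi\delta/(1-\delta)=\pi^2$. So each other point of the star, including $o$, is at distance $3$ from $z$ with conditional probability at least $\pi^2$.

\emph{Counting queries:}
Let $A_z$ be the event that $z$ is not queried, all radii are below $3$, exactly one ball is centred in the star, and its centre $c$ is not $z$. The table and the coins determine whether $A_z$ occurs, and on $A_z$ they determine $c$. If also $d_z(c,z)=3$, then $z$ is uncovered. The algorithm fails with probability at most $\delta^3/4$ on each outcome of $d_z$, so
\[
 \delta^3/4\ge\pi^2\Pr\nolimits_z[A_z]\ge\pi^3\Pr\nolimits_0[A_z].
\]
Thus $\Pr_0[A_z]\le\frac14$. In a successful run on the base instance, at least $N-1$ leaves are not centres, and each such leaf $z$ is queried unless $A_z$ occurs. The expected number of queries is therefore at least $\frac{31}{32}(N-1)-\frac N4\ge\frac N2-1$.
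\end{proof}

\section{Conclusion}

Corollary~\ref{cor:tight} settles the number of strong queries needed for a high-probability constant-factor approximation of MSR, and the bound is attained deterministically in polynomial time. For fixed $k$ and $\delta$, the approximation threshold is $3$. For growing $k$, the best factor attainable with $O(k\log n)$ queries remains open. When $\delta$ is fixed and $k\log n=o(n)$, our results place it between $3$ and $22$. We have also not determined the query complexity for constant failure probability when $k=n^{o(1)}$.

\appendix
\section{Concentration bounds}

\begin{lemma}\label{lem:conc}
Let $Z$ be the number of corrupted pairs in a fixed set of at most $m$ pairs. Then
\[
 \Pr[Z\ge m/2]\le e^{-Im}\qquad\text{and}\qquad\Pr\bigl[Z>(\tfrac12-\tfrac\gamma2)m\bigr]\le e^{-\gamma^2m/2}.
\]
\end{lemma}
\begin{proof}
By stochastic domination, we may assume that $Z$ is binomial with parameters $m$ and $\delta$. Let $t:=(1-\delta)/\delta>1$. Markov's inequality gives
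\[
 \Pr[Z\ge m/2]\le\E\bigl[t^{Z-m/2}\bigr]=\Bigl(\delta\sqrt t+\frac{1-\delta}{\sqrt t}\Bigr)^m=\bigl(2\sqrt{\delta(1-\delta)}\bigr)^m=e^{-Im}.
\]
The second bound is Hoeffding's inequality~\cite{Hoe}, $\Pr[Z\ge\delta m+a]\le e^{-2a^2/m}$, with $a=\gamma m/2$.
\end{proof}

\end{document}
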